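# Sharp Riesz continuity of Dirac operators under perturbations of boundary conditions, without geometric assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an arbitrary Riemannian spin manifold with boundary, of dimension less than eight, we show that the Riesz distance between two self-adjoint elliptic local boundary problems for the Atiyah–Singer Dirac operator lies between $2$ and $2/\sin 2\theta$ times the $L^\infty$ distance between the boundary conditions. Here $\theta$ is the pointwise Lopatinskii angle, and the conditions have constant sign, which is automatic for continuous conditions on a connected boundary. No curvature bound, compactness or completeness is needed. The domain may be any open set of locally finite perimeter, and the boundary conditions may be merely measurable. In every even dimension from eight on, no such upper bound exists. More generally, in all dimensions we prove geometry-free estimates and holomorphic dependence for the functional calculi of Dirac operators with positive boundary conditions, which need not be local or self-adjoint.

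## 1. Introduction

This paper concerns the Riesz distance
$$
\|F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}})\|_{L^2\to L^2},\qquad F(\zeta)=\zeta(1+\zeta^2)^{-1/2},
$$
between two realisations of a Dirac operator $D$. Bandara and Rosén [BR] proved for the Atiyah–Singer Dirac operator that it is at most a constant times $\operatorname{gap}(\mathcal B,\tilde{\mathcal B})$, the $L^\infty$ distance between the projections defining two smooth self-adjoint elliptic local boundary conditions. Their manifold is complete, with smooth compact boundary. Their constant depends on the Ricci curvature and its derivative, the injectivity radius, the geometry of a collar, the Lipschitz norms of both boundary conditions, and their $H^1$ and $H^2$ regularity constants.

The model for [BR] and for its companion [BMcR] is the Kato square root theorem, in the form given in [AKM]. There the coefficients are only measurable, the constants depend on them only through pointwise ellipticity, and the dependence is holomorphic. One would like to know whether such a theory exists for boundary conditions, and how much geometry it needs.

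We show that it exists, and that below dimension eight it needs no geometry at all. In these dimensions every self-adjoint elliptic local boundary condition turns out to be, at each point, either positive or negative with respect to the chirality operator. When the sign is constant along the boundary, we obtain
$$
2\operatorname{gap}(\mathcal B,\tilde{\mathcal B})\le \|F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}})\|\le \frac{2\operatorname{gap}(\mathcal B,\tilde{\mathcal B})}{\sqrt{\sin2\theta\,\sin2\tilde\theta}}. \tag{1.1}
$$
Here $\theta,\tilde\theta\in(0,\pi/4]$ are the angles by which the two conditions satisfy the Shapiro–Lopatinskii criterion. The estimate holds for measurable boundary conditions, on any open set of locally finite perimeter, in any spin manifold. When both signs occur, the upper bound acquires the factor $\sqrt{1+d^{-2}}$, where $d$ is the distance between the two parts of the boundary. The constant $2$ is optimal, and so are the orders in $\theta$ and $d$.

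The restriction on the dimension is necessary. In every even dimension $n\ge8$, the upper bound in (1.1) fails on flat manifolds, whichever function of the angles is used.

The property that does work in all dimensions is positivity. For positive boundary conditions, local or not, we prove the upper bound with an explicit constant. We also prove that non-self-adjoint positive conditions have a bounded holomorphic functional calculus which depends holomorphically on the condition. This gives perturbation estimates of every order, whereas those of [BR] are of first order. Finally, in $\mathbb R^n$ we obtain the Kato estimate for these boundary problems with bounded measurable coefficients, when the boundary measure satisfies an upper Ahlfors bound.

The interest in the Riesz topology comes from spectral flow and $K$-theory; see Lesch [Le] and Prokhorova [Pr2]. Continuity in the weaker graph topology was proved by Booss-Bavnbek, Lesch and Phillips [BLP]. Self-adjointness on rough Euclidean domains has been studied with layer potentials, for instance in [Be] and [BHSS]. Große, Uribe and van den Bosch [GUV] classified smooth local boundary conditions in low dimension and rank, including the four-dimensional case of our Proposition 3.5.

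Our results do not cover spectral boundary conditions of Atiyah–Patodi–Singer type. Nor do they replace [BR] for those elliptic conditions, in dimension eight and above or on twisted bundles, which are not positive in our sense.

The proof starts from an anticommutator. If $\Gamma$ is the grading and $u$ satisfies the chiral boundary condition, then
$$
2\operatorname{Re}\langle Du,\Gamma u\rangle=\|u\|^2_{L^2(\Sigma)} .
$$
This identity is familiar for bag models, and it places the problem among the symmetric positive systems of Friedrichs [Fr]. Integrating it along the semigroup $e^{-t|D|}$ gives a quadratic estimate for the boundary values with a universal constant. This is an anticommutator version of the Kato–Putnam argument [Ka]. We combine it with the semigroup solution of Sylvester's equation, as in [BDM], to obtain a $\tan\Theta$ theorem in the spirit of Davis and Kahan [DK]; compare [GKMV] for indefinite forms. The lower bound comes from Hilbert's inequality, which is known to govern differences of spectral projections [Pu]. For general holomorphic symbols we use the argument of Le Merdy [LM].

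In §2 we state the general theorems. In §3 we apply them to the Atiyah–Singer Dirac operator and give the counterexamples. The general theorems are proved in §4.

## 2. Setup and statement of main theorem

### 2.1. Manifolds, bundles, and boundary values

Let $X$ be a smooth Riemannian manifold without boundary, of dimension $n\ge2$, not necessarily complete. Let $E=E^+\oplus E^-$ be a graded Dirac bundle over $X$. Thus $E$ has a metric connection, a parallel skew-adjoint Clifford multiplication $c$ with $c(v)^2=-|v|^2$, and a parallel self-adjoint involution $\Gamma$ which anticommutes with $c$. The Dirac operator is $D=\sum_jc(e_j)\nabla_{e_j}$.

Let $\Omega\subset X$ be an open set of locally finite perimeter, with reduced boundary $\Sigma$, surface measure $\sigma$ and outward normal $\nu$; see [Ma]. Lipschitz domains are examples. So is the interior of any manifold with boundary, once a collar is attached.

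Inner products are linear in the first variable. They are taken in $L^2(\Omega;E)$ for interior quantities and in $L^2(\Sigma;E)$ for boundary quantities. With $J=c(\nu)$, the Gauss–Green theorem gives
$$
\langle Du,v\rangle-\langle u,Dv\rangle=\langle Ju|_\Sigma,v|_\Sigma\rangle,\qquad u,v\in C_c^\infty(X;E). \tag{2.1}
$$

We use this formula to define boundary values. On $\mathcal Y=L^2(\Omega;E)^2\oplus L^2(\Sigma;E)$, consider the skew-Hermitian form
$$
\Lambda\big((u,u',\phi),(v,v',\psi)\big)=\langle u',v\rangle-\langle u,v'\rangle-\langle J\phi,\psi\rangle .
$$
Let $\mathcal Y^\pm$ consist of the triples for which $u,\phi$ take values in $E^\pm$ and $u'$ takes values in $E^\mp$. Let $\mathcal W^+\subset\mathcal Y^+$ be the closure of
$$
\{(v,Dv,v|_\Sigma):v\in C_c^\infty(X;E^+)\}.
$$
Let $\mathcal W^-$ be its $\Lambda$-annihilator in $\mathcal Y^-$, and put $\mathcal W=\mathcal W^+\oplus\mathcal W^-$. By (2.1), $\mathcal W$ contains $(v,Dv,v|_\Sigma)$ for every $v\in C_c^\infty(X;E)$. Every triple in $\mathcal W$ has $u'=Du$ in the sense of distributions in $\Omega$.

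A *boundary condition* is a closed subspace $\mathcal B\subset L^2(\Sigma;E)$. Its realisation $D_{\mathcal B}$ acts as $D$ on
$$
\mathcal D(D_{\mathcal B})=\{u:(u,Du,\phi)\in\mathcal W\text{ for some }\phi\in\mathcal B\}.
$$
The adjoint condition is $\mathcal B^\dagger=J\mathcal B^\perp$, and $\mathcal B$ is *self-adjoint* if $\mathcal B^\dagger=\mathcal B$. We write $\pi_{\mathcal B}$ for the orthogonal projection onto $\mathcal B$, and
$$
\operatorname{gap}(\mathcal B,\tilde{\mathcal B})=\|\pi_{\mathcal B}-\pi_{\tilde{\mathcal B}}\|.
$$
We call $\mathcal B$ *local* if $\mathcal B=L^2(\Sigma;\mathcal E)$ for a measurable family of subspaces $\mathcal E_x\subset E_x$. For local conditions the gap equals $\operatorname{ess\,sup}_x|\pi_{\mathcal E_x}-\pi_{\tilde{\mathcal E}_x}|$, as in [BR].

### 2.2. Main theorem

We make two assumptions.

**(A1)** $G$ is a locally Lipschitz self-adjoint endomorphism of $E$ which commutes with $\Gamma$ and anticommutes with Clifford multiplication. It satisfies $|G|\le1$, and the endomorphism $N=DG+GD$ satisfies $|N|\le2\kappa$. We call $G$ a *symmetriser*, and put $q(\phi)=\langle GJ\phi,\phi\rangle$.

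**(A2)** $\mathcal B$ is *positive*: for some $\delta>0$, we have $q(\phi)\ge\delta\|\phi\|^2$ for all $\phi\in\mathcal B\cup\mathcal B^\dagger$.

The choice $G=\Gamma$ is always possible, and has $\kappa=0$. We let $\beta$ be the least number such that $|\langle J\phi,\phi\rangle|\le\beta q(\phi)$ on $\mathcal B\cup\mathcal B^\dagger$. It vanishes when $\mathcal B$ is self-adjoint.

For two positive boundary conditions, define
$$
s(\mathcal B,\tilde{\mathcal B})=\sup\Big\{\frac{|\langle J\phi,\psi\rangle|}{\sqrt{q(\phi)q(\psi)}}:0\ne\phi\in\mathcal B,\ 0\neq\psi\in\tilde{\mathcal B}\Big\}.
$$

**Theorem 2.1.** *Assume (A1), and let $\mathcal B,\tilde{\mathcal B}$ be self-adjoint and positive, with constants $\delta,\tilde\delta$. Then $D_{\mathcal B}$ and $D_{\tilde{\mathcal B}}$ are self-adjoint. With $k=\sqrt{1+\kappa^2}$ and $s=s(\mathcal B,\tilde{\mathcal B})$,*
$$
\|F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}})\|\le\frac{2ks}{\sqrt{1+k^2s^2}}\le\frac{2k}{\sqrt{\delta\tilde\delta}}\operatorname{gap}(\mathcal B,\tilde{\mathcal B}). \tag{2.2}
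$$
*If both conditions are local, then*
$$
\|F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}})\|\ge2\operatorname{gap}(\mathcal B,\tilde{\mathcal B}). \tag{2.3}
$$
*The last estimate also holds if the two conditions are positive for different symmetrisers.*

For $\mu,\varsigma>0$, let
$$
S_{\mu,\varsigma}=\{x+iy:|y|<\mu(|x|+\varsigma)\}.
$$
Functional calculi are defined by the Cauchy integral for decaying symbols and by strong limits for bounded ones; see [ADM].

**Theorem 2.2.** *Assume (A1), and let $\mathcal B,\tilde{\mathcal B}$ satisfy (A2) with constant $\delta$. Let $\mu>\beta_0=\max(\beta,\tilde\beta)$, and let $\varsigma>0$ satisfy $\varsigma\ge\kappa$. Then for every bounded holomorphic $f$ on $S_{\mu,\varsigma}$,*
$$
\|f(D_{\mathcal B})\|\le C\|f\|_\infty,\qquad \|f(D_{\mathcal B})-f(D_{\tilde{\mathcal B}})\|\le C\|f\|_\infty\operatorname{gap}(\mathcal B,\tilde{\mathcal B}).
$$
*Moreover, let $\mathcal B_K$ be the graph of a bounded operator $K:\mathcal B\to\mathcal B^\perp$. Then $K\mapsto f(D_{\mathcal B_K})$ is holomorphic and bounded by $C\|f\|_\infty$ for $\|K\|<\varepsilon$. The constants $C$ and $\varepsilon$ depend only on $\delta,\beta_0$ and $\mu$.*

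By Cauchy's estimates, the derivative of order $j$ at $K=0$ along any $K$ is therefore at most $Cj!\,\varepsilon^{-j}\|K\|^j\|f\|_\infty$.

**Theorem 2.3.** *Let $X=\mathbb R^n$, let $E$ be a constant graded Clifford module, and suppose that $\sigma(\Sigma\cap B(x,r))\le C_\Sigma r^{n-1}$ for all balls. Let $\mathcal B,\tilde{\mathcal B}$ be self-adjoint and positive for $G=\Gamma$, with constant $\delta$. Let $A,\tilde A\in L^\infty(\Omega;\operatorname{End}E)$ have numerical ranges in*
$$
\{\operatorname{Re}\zeta\ge a_0,\ |\arg\zeta|\le\omega\},\qquad a_0>0,\quad\omega<\pi/2.
$$
*If $\omega<\omega'<\pi/2$ and $f$ is bounded and holomorphic on the open double sector of half-angle $\omega'$ around $\mathbb R$, then $\|f(AD_{\mathcal B})\|\le C\|f\|_\infty$ and*
$$
\|f(AD_{\mathcal B})-f(\tilde AD_{\tilde{\mathcal B}})\|\le C\|f\|_\infty\big(\|A-\tilde A\|_\infty+\operatorname{gap}(\mathcal B,\tilde{\mathcal B})\big).
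$$
*The constant depends only on $n$, $\operatorname{rank}E$, $C_\Sigma$, $\delta$, $a_0$, $\omega$, $\omega'$, $\|A\|_\infty$ and $\|\tilde A\|_\infty$.*

The Dirac operator of the metric $e^{2\varphi}|dx|^2$ is unitarily equivalent to $e^{-\varphi/2}De^{-\varphi/2}$, which is similar to $e^{-\varphi}D$. Theorem 2.3 thus gives joint Riesz continuity in $\varphi\in L^\infty$ and in the boundary condition, with no derivative bound on either.

**Remark 2.4.** For $G=\Gamma$, the upper bounds do not even need finite perimeter. Given any open $\Omega$ and any Radon measure $m$ on $\partial\Omega$, replace $L^2(\Sigma;E)$ by $L^2(m;E^+)^2$. Put $J(a,b)=(b,-a)$ and $\Gamma(a,b)=(a,-b)$, and give an even section $v$ the boundary value $(v,0)$. The definition of $\mathcal W$, and the proofs of (2.2) and Theorem 2.2, apply unchanged.

## 3. Application to the Atiyah–Singer Dirac operator

In this section $X$ is a spin manifold of even dimension, $E$ is the spinor bundle and $\Gamma$ is the chirality operator, unless stated otherwise.

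Fix $x\in\Sigma$ and put $V=E_x^+$. We write vectors in $E_x$ as $\phi=a-Jb$ with $a,b\in V$, and identify $\phi$ with $(a,b)$. Then
$$
\langle J\phi,\phi'\rangle=\langle b,a'\rangle-\langle a,b'\rangle,\qquad\langle\Gamma J\phi,\phi\rangle=2\operatorname{Re}\langle a,b\rangle. \tag{3.1}
$$
A subspace $L\subset E_x$ is *Lagrangian* if $JL=L^\perp$. A local boundary condition is self-adjoint precisely when almost all its fibres are Lagrangian. We call $L$ *positive* or *negative* if the second form in (3.1) is positive or negative definite on $L$.

For a unit vector $\xi\perp\nu$, the endomorphism $\gamma(\xi)=iJc(\xi)$ is a self-adjoint involution. It commutes with $\Gamma$ and anticommutes with $J$. Let $V_\pm(\xi)$ be its eigenspaces in $V$. The boundary values of the decaying solutions of the half-space model with frequency $\xi$ form the space
$$
Z(\xi)=\ker(\gamma(\xi)-1)=V_+(\xi)\oplus V_-(\xi),
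$$
where the last expression refers to the coordinates $(a,b)$.

The *Lopatinskii angle* $\theta(L)$ is the least angle between a nonzero vector of $L$ and one of the spaces $Z(\xi)$. It is at most $\pi/4$, since $Z(-\xi)=Z(\xi)^\perp$. The Shapiro–Lopatinskii ellipticity condition says that $\theta(L)>0$.

For a local condition we put $\theta=\operatorname{ess\,inf}_x\theta(\mathcal E_x)$. We let $\Sigma_\pm$ be the sets where $\mathcal E_x$ is positive or negative. Their distance in $X$ is denoted by $d$, with $d=\infty$ if one of them is empty.

**Theorem 3.1.** *Let $n\in\{2,4,6\}$, and let $\Omega$ be an open set of locally finite perimeter in an $n$-dimensional Riemannian spin manifold. Let $\mathcal B,\tilde{\mathcal B}$ be measurable self-adjoint local boundary conditions with $\theta,\tilde\theta>0$ and $d,\tilde d>0$. Then $D_{\mathcal B}$ and $D_{\tilde{\mathcal B}}$ are self-adjoint, and*
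$$
2\operatorname{gap}(\mathcal B,\tilde{\mathcal B})\le\|F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}})\|\le\frac{2\sqrt{1+d^{-2}}}{\sqrt{\sin2\theta\,\sin2\tilde\theta}}\operatorname{gap}(\mathcal B,\tilde{\mathcal B}).
$$
*For bounded holomorphic $f$ on $S_{\mu,\varsigma}$, we also have*
$$
\|f(D_{\mathcal B})-f(D_{\tilde{\mathcal B}})\|\le C\|f\|_\infty\operatorname{gap}(\mathcal B,\tilde{\mathcal B}),
$$
*where $C$ depends only on $\theta,\tilde\theta,d,\mu$ and $\varsigma$.*

The hypotheses hold automatically in the setting of [BR]. There the boundary is compact and the conditions are smooth and elliptic, so $\theta>0$ and $\Sigma_\pm$ are unions of components. The operators are also the same. Indeed, the classical realisation is essentially self-adjoint on the compactly supported smooth sections satisfying the boundary condition [BB, Theorem 3.11], and these lie in $\mathcal D(D_{\mathcal B})$. Odd dimensions are absent only because they admit no such boundary conditions; see Remark 3.6.

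**Theorem 3.2.** *Let $n$ be even, and let $\Omega_\ell=\mathbb T^{n-1}\times(0,\ell)$ be a flat slab. For small $\ell$, there are self-adjoint elliptic local boundary conditions, constant on each boundary component, such that*
$$
\operatorname{gap}(\mathcal B,\tilde{\mathcal B})\le\ell,\qquad\|F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}})\|\ge1/6.
$$
*They can be chosen with any one of the following properties.*

1. *Both are positive on all of $\Sigma$, and $\theta,\tilde\theta\ge\ell/2$.*
2. *We have $\theta,\tilde\theta\ge\pi/4-\ell$ and $d=\tilde d=\ell$.*
3. *If $n\ge8$: both are positive on all of $\Sigma$, and $\theta,\tilde\theta\ge\theta_0$ with $\theta_0>0$ independent of $\ell$.*

The first two cases show that the orders in $\theta$ and $d$ in Theorem 3.1 are correct. The third shows that the theorem is false in every even dimension $n\ge8$.

**Example 3.3 (Bag conditions).** Let $E$ be any graded Dirac bundle and take $G=\Gamma$. If $B$ is a bounded operator on $L^2(\Sigma;E^+)$ with $\operatorname{Re}B\ge b_0>0$, then the condition $b=Ba$ is positive by (3.1). Its adjoint is $b=B^*a$. The choice $B=1$ is the chiral condition of [HMR]. For self-adjoint $B$ and $\tilde B$,
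$$
s=\tfrac12\|\tilde B^{-1/2}(B-\tilde B)B^{-1/2}\|.
$$
Suppose that $B=\tan\alpha$ is local and $\tilde B=B^{-1}$. Then $s=\|\cot2\alpha\|_\infty$, and the gap is $\|\cos2\alpha\|_\infty=s/\sqrt{1+s^2}$. The first bound in (2.2) therefore meets (2.3). On every domain, we obtain the exact formula
$$
\|F(D_B)-F(D_{B^{-1}})\|=2\,\big\|(1-B^2)(1+B^2)^{-1}\big\|_\infty .
$$

**Example 3.4 (Conditions with spectral flow).** Twist the spinor bundle by a Hermitian bundle $W$, and let $\Sigma$ be smooth and compact. Gorokhovsky and Lesch [GL] consider the condition $b=Ba$, where $B$ is a smooth invertible self-adjoint endomorphism of $W|_\Sigma$. On oriented surfaces, all self-adjoint elliptic local conditions have this form; see [Pr1].

Extend $\operatorname{sgn}B$ to a compactly supported smooth self-adjoint endomorphism $\chi$ of $W$ with $|\chi|\le1$. Then $G=\Gamma\otimes\chi$ is a symmetriser. Every bounded operator $B'$ with $\operatorname{Re}(\chi B')\ge b_0>0$ on $L^2(\Sigma;E^+)$ defines a positive condition. The geometry enters Theorems 2.1 and 2.2 only through $\|\nabla\chi\|_\infty$.

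*Proof of Theorem 3.1.* We shall use the following inequality. If $x,y$ are unit vectors in a Hilbert space and $T$ is bounded and self-adjoint, then
$$
\langle Tx,x\rangle-\langle Ty,y\rangle\le2\|T\|\sqrt{1-|\langle x,y\rangle|^2}. \tag{3.2}
$$
It holds because the difference of the projections onto $x$ and $y$ has trace norm $2\sqrt{1-|\langle x,y\rangle|^2}$.

By Proposition 3.5 below, $\Sigma=\Sigma_+\cup\Sigma_-$ up to a null set. Put
$$
\chi=\max\{-1,\,1-2\operatorname{dist}(\cdot,\Sigma_+)/d\}
$$
if $d<\infty$. If $d=\infty$, take a locally constant $\chi$ equal to $\pm1$ on $\Sigma_\pm$. Then $G=\chi\Gamma$ has $N=c(\nabla\chi)\Gamma$, so it is a symmetriser with $\kappa=1/d$. By Proposition 3.5, $\mathcal B$ is positive with $\delta=\sin2\theta$. The same construction applies to $\tilde{\mathcal B}$, so self-adjointness and the lower bound follow from Theorem 2.1.

Suppose first that the signs of the two conditions agree almost everywhere. Then $G$ serves for both, and the upper bounds follow from Theorems 2.1 and 2.2. To apply the latter when $\varsigma<\kappa$, note that $S_{\mu\varsigma/\kappa,\kappa}\subset S_{\mu,\varsigma}$.

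Suppose next that the signs differ on a set of positive measure. At almost every point of this set, apply (3.2) with $T=\pm\Gamma J$ to unit vectors of $\mathcal E_x$ and $\tilde{\mathcal E}_x$. This gives
$$
\operatorname{gap}(\mathcal B,\tilde{\mathcal B})\ge\tfrac12(\sin2\theta+\sin2\tilde\theta)\ge\sqrt{\sin2\theta\,\sin2\tilde\theta}.
$$
Both upper bounds then follow from the spectral theorem. ∎

### 3.1. Elliptic boundary conditions in low dimensions

**Proposition 3.5.** *Let $n\in\{2,4,6\}$, and let $L\subset E_x$ be Lagrangian with $\theta(L)>0$. Then, for one choice of sign,*
$$
\pm\langle\Gamma J\phi,\phi\rangle\ge\sin2\theta(L)\,|\phi|^2\qquad\text{for all }\phi\in L.
$$

*Proof.* Every nonzero vector of $V$ lies in some $V_+(\xi)$. For $n=2$ this is clear, since $\dim V=1$. For $n=4,6$, the group $\mathrm{Spin}(n-1)$ is $\mathrm{SU}(2)$ or $\mathrm{Sp}(2)$. It acts transitively on the unit sphere of $V$, and $gV_+(\xi)=V_+(g\xi)$.

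By (3.1), $L$ is a self-adjoint relation in $V$. It therefore has an orthonormal basis
$$
\phi_j=(\cos\alpha_j\,\psi_j,\ \sin\alpha_j\,\psi_j),
$$
where $(\psi_j)$ is an orthonormal basis of $V$. The form $\langle\Gamma J\phi,\phi\rangle$ is diagonal in this basis, with entries $\sin2\alpha_j$.

Choose $\xi$ with $\psi_j\in V_+(\xi)$. The distances from $\phi_j$ to $Z(\xi)$ and $Z(-\xi)$ are $|\sin\alpha_j|$ and $|\cos\alpha_j|$. Both are at least $\sin\theta(L)$, so
$$
|\sin2\alpha_j|\ge\sin2\theta(L).
$$
In particular, $L$ is the graph of an invertible self-adjoint $B$. It remains to prove that $B$ is definite. For $n=2$ there is nothing to prove.

For $n=4,6$, the condition $L\cap Z(\xi)=0$ says that the compression of $B$ to $V_+(\xi)$ is invertible. Its signature is thus constant on the connected sphere of unit vectors $\xi$. If it is definite, then so is $B$, because the spaces $V_+(\xi)$ cover $V$. This settles $n=4$, where $V_+(\xi)$ is a line.

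For $n=6$, the spaces $V_+(\xi)$ form a bundle of rank two over $S^4$. An indefinite compression would split it into two complex line bundles. These are trivial over $S^4$, so its unit sphere bundle would be $S^4\times S^3$. However, a unit vector $a\in V_+(\xi)$ determines $\xi$ through $\xi_j=\langle\gamma(e_j)a,a\rangle$. The sphere bundle is therefore homeomorphic to the unit sphere $S^7$ of $V$, a contradiction. ∎

In particular, for $n=4,6$, the ellipticity asserted in [BR, Example 3.3] requires the endomorphism there to be definite.

**Remark 3.6.** For odd $n\ge3$, the spinor bundle has no elliptic Lagrangian subspace. Indeed, a Lagrangian is the graph of a unitary $U$ between the two eigenspaces of $iJ$, and $Z(\xi)$ is the graph of the restriction $U(\xi)$ of $\gamma(\xi)$. Suppose that $U(\xi)-U$ were invertible for every $\xi$. Then $U(\xi)-tU$ and $tU(\xi)-U$ would be invertible for $0\le t\le1$, so $\xi\mapsto U(\xi)$ would be null-homotopic. But this map represents a generator of $K^1(S^{n-2})$ by [ABS].

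### 3.2. Flat slabs

*Proof of Theorem 3.2.* Give the torus the spin structure with parallel spinors. Let $t$ be the last coordinate, put $e=c(\partial_t)$, and fix a parallel unit spinor $\psi\in E^+$. The section
$$
u=\cos(\lambda t-\alpha_0)\psi-\sin(\lambda t-\alpha_0)\,e\psi
$$
has $|u|=1$ and satisfies $Du=\lambda u$. If $\lambda\ell=\alpha_0+\alpha_1$, it satisfies $b=(\tan\alpha_0)a$ at $t=0$ and $b=(\tan\alpha_1)a$ at $t=\ell$. It is thus an eigenvector for any condition $b=Ba$ such that $B\psi=(\tan\alpha_j)\psi$ on the respective components.

For two such eigenvectors,
$$
\langle(F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}}))u,\tilde u\rangle=(F(\lambda)-F(\tilde\lambda))\langle u,\tilde u\rangle .
$$
In each case below, $\langle u,\tilde u\rangle/(\|u\|\|\tilde u\|)\to1$ as $\ell\to0$, and $|F(\lambda)-F(\tilde\lambda)|$ is a constant greater than $1/6$.

For (1), take scalar $B$, with $\alpha_0=\alpha_1=\ell/2$ and $\tilde\alpha_0=\tilde\alpha_1=\ell$. Then $\lambda=1$ and $\tilde\lambda=2$. The Lopatinskii angle of $B=\tan\alpha$ is $\min(|\alpha|,\pi/2-|\alpha|)$.

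For (2), take scalar $B$, with $\alpha_0=\pi/4$, $\tilde\alpha_0=\pi/4+\ell$ and $\alpha_1=\tilde\alpha_1=-\pi/4$. Then $\lambda=0$ and $\tilde\lambda=1$.

For (3), write $n=2m$. The union of the spaces $V_+(\xi)$ is the smooth image of a manifold of real dimension $2m-2+2^{m-1}$. For $m\ge4$, this is less than $\dim_{\mathbb R}V=2^m$. We can therefore choose $\psi$ outside the union, which is the same for both boundary components.

Use the angles from (1), with $B=\tan\alpha$ on $\mathbb C\psi$ and $B=1$ on $\psi^\perp$. As $\ell\to0$, both $B$ and $\tilde B$ tend to the projection onto $\psi^\perp$. The compression of this projection to every $V_+(\xi)$ is positive definite, so its graph is elliptic. By continuity, the Lopatinskii angles stay bounded away from zero. ∎

## 4. Operator theory and harmonic analysis

Throughout this section we assume (A1).

### 4.1. Two identities and an a priori estimate

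**Lemma 4.1.** *The space $\mathcal W$ is its own $\Lambda$-annihilator. For $(u,Du,\phi)$ and $(v,Dv,\psi)$ in $\mathcal W$,*
$$
\langle Du,v\rangle-\langle u,Dv\rangle=\langle J\phi,\psi\rangle, \tag{4.1}
$$
$$
2\operatorname{Re}\langle Du,Gu\rangle=q(\phi)+\langle Nu,u\rangle. \tag{4.2}
$$

*Proof.* The form $\Lambda$ vanishes on each of $\mathcal Y^\pm$ and puts these two spaces in duality. Since $\mathcal W^+$ is closed, $\mathcal W^+$ and $\mathcal W^-$ are each other's annihilators. This proves the first claim and (4.1).

Define a bounded operator on $\mathcal Y$ by
$$
G^\sharp(u,u',\phi)=(Gu,\ Nu-Gu',\ G\phi).
$$
It preserves $\mathcal Y^\pm$. If $v\in C_c^\infty(X;E^+)$, then $Gv$ is Lipschitz with compact support. It is thus a limit of smooth sections, both uniformly and in $H^1$. Hence $G^\sharp$ preserves $\mathcal W^+$.

Since $G$ and $N$ are self-adjoint and $GJ=-JG$, we have $\Lambda(G^\sharp w,w')=-\Lambda(w,G^\sharp w')$. So $G^\sharp$ also preserves $\mathcal W^-$. The equation $\Lambda(w,G^\sharp w)=0$ is (4.2). ∎

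If $\mathcal B$ is positive and $u\in\mathcal D(D_{\mathcal B})$, then (4.2) shows that the boundary value $\phi\in\mathcal B$ is determined by $u$. We denote it by $\tau u$. The same identity gives
$$
\delta\|\tau u\|^2\le2(\|Du\|+\kappa\|u\|)\|u\|. \tag{4.3}
$$

**Proposition 4.2.** *Let $\mathcal B$ satisfy (A2). Let $\mu>\beta$, let $\varsigma>0$ satisfy $\varsigma\ge\kappa$, and let $z=x+iy\notin S_{\mu,\varsigma}$. Then for all $(u,Du,\phi)\in\mathcal W$,*
$$
|y|\|u\|+|y|^{1/2}\|\phi\|\lesssim\|(D-z)u\|+|y|^{1/2}\|(1-\pi_{\mathcal B})\phi\|, \tag{4.4}
$$
*with constant depending only on $\delta,\beta,\mu$. The map*
$$
\Phi(u,Du,\phi)=\big((D-z)u,\ (1-\pi_{\mathcal B})\phi\big)
$$
*is an isomorphism from $\mathcal W$ onto $L^2(\Omega;E)\oplus\mathcal B^\perp$. In particular, $z$ is in the resolvent set of $D_{\mathcal B}$, and $D_{\mathcal B}^*=D_{\mathcal B^\dagger}$.*

*Proof.* Put $h=(D-z)u$, $\phi_0=\pi_{\mathcal B}\phi$, $\phi_1=\phi-\phi_0$, and
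$$
\mathsf e=2\|h\|\|u\|+2\|\phi_0\|\|\phi_1\|+\|\phi_1\|^2 .
$$
Since $\langle u,Gu\rangle$ is real, (4.2) gives
$$
q(\phi_0)\le\mathsf e+2(|x|+\kappa)\|u\|^2\le\mathsf e+2\mu^{-1}|y|\|u\|^2 .
$$
Taking $v=u$ in (4.1) gives
$$
2|y|\|u\|^2\le\mathsf e+\beta q(\phi_0).
$$
As $\beta<\mu$, these inequalities imply $|y|\|u\|^2+\|\phi_0\|^2\lesssim\mathsf e$. Young's inequality now yields (4.4).

Thus $\Phi$ is injective with closed range. Suppose that $(v,\eta)$, with $\eta\in\mathcal B^\perp$, is orthogonal to the range. This says that $(v,\bar zv,-J\eta)$ annihilates $\mathcal W$, so this triple belongs to $\mathcal W$. Since $J\eta\in\mathcal B^\dagger$, the estimate (4.4) for $\mathcal B^\dagger$ and $\bar z$ gives $v=0$ and $\eta=0$. Hence $\Phi$ is onto.

The operator $D_{\mathcal B}$ is densely defined, since its domain contains $C_c^\infty(\Omega;E)$. By (4.1), $D_{\mathcal B^\dagger}\subset D_{\mathcal B}^*$. Equality holds because both operators have $\bar z$ in their resolvent set. ∎

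### 4.2. The upper bound

**Proposition 4.3.** *Under the hypotheses of Theorem 2.1, the estimate (2.2) holds.*

*Proof.* On $L^2(\Omega;E)^2$, define
$$
H=\begin{pmatrix}D_{\mathcal B}&1\\1&-D_{\mathcal B}\end{pmatrix},\qquad\hat G=\begin{pmatrix}G&\kappa\\\kappa&-G\end{pmatrix},
$$
and define $\tilde H$ in the same way from $\tilde{\mathcal B}$. The operator $H$ is self-adjoint with $H^2=1+D_{\mathcal B}^2$. So $|H|\ge1$, and the upper left entry of $\operatorname{sgn}H$ is $F(D_{\mathcal B})$. Also $\hat G^2=G^2+\kappa^2$, so $\|\hat G\|\le k$.

Let $P,\tilde P$ be the positive spectral projections of $H,\tilde H$. Then
$$
\|F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}})\|\le2\|P-\tilde P\|=2\max\{\|P(1-\tilde P)\|,\|\tilde P(1-P)\|\}. \tag{4.5}
$$

For $U=(u_1,u_2)\in\mathcal D(H)$, put $Q(U)=q(\tau u_1)+q(\tau u_2)$. In the expansion of $\langle HU,\hat GU\rangle$, the terms containing both $u_1$ and $u_2$ have purely imaginary sum, because $D_{\mathcal B}$ and $G$ are symmetric. By (4.2),
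$$
2\operatorname{Re}\langle HU,\hat GU\rangle=Q(U)+\sum_{j=1}^2\langle(N+2\kappa)u_j,u_j\rangle\ge Q(U). \tag{4.6}
$$
The same holds for $\tilde H$. By (4.1) and the Cauchy–Schwarz inequality,
$$
|\langle HU,W\rangle-\langle U,\tilde HW\rangle|\le s\sqrt{Q(U)Q(W)} \tag{4.7}
$$
for $U\in\mathcal D(H)$ and $W\in\mathcal D(\tilde H)$.

Take unit vectors $x=Px$ and $y=(1-\tilde P)y$. Put $U(t)=e^{-t|H|}x$ and $W(t)=e^{-t|\tilde H|}y$. These decay as $t\to\infty$, and for $t>0$ they satisfy $U'=-HU$ and $W'=\tilde HW$. Differentiating $\langle\hat GU,U\rangle$ and $\langle\hat GW,W\rangle$, and using (4.6), we get the quadratic estimates
$$
\int_0^\infty Q(U)\,dt\le\langle\hat Gx,x\rangle,\qquad\int_0^\infty Q(W)\,dt\le-\langle\hat Gy,y\rangle .
$$
Differentiating $\langle U,W\rangle$, and using (4.7) and then (3.2), we obtain
$$
|\langle x,y\rangle|\le\frac s2\int_0^\infty\big(Q(U)+Q(W)\big)\,dt\le\frac s2\big(\langle\hat Gx,x\rangle-\langle\hat Gy,y\rangle\big)\le ks\sqrt{1-|\langle x,y\rangle|^2}.
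$$
Therefore $\|P(1-\tilde P)\|\le ks/\sqrt{1+k^2s^2}$. The other term in (4.5) is symmetric.

Finally, if $\phi\in\mathcal B$ and $\psi\in\tilde{\mathcal B}$, then $J\phi\perp\mathcal B$. Hence $|\langle J\phi,\psi\rangle|\le\operatorname{gap}(\mathcal B,\tilde{\mathcal B})\|\phi\|\|\psi\|$, and so $s\le\operatorname{gap}(\mathcal B,\tilde{\mathcal B})/\sqrt{\delta\tilde\delta}$. ∎

### 4.3. The lower bound

We begin with a model on the half-line. Fix $p\in\Sigma$, and let $L\subset E_p$ be Lagrangian. Let $D_L$ be the operator $D_0=-J(p)\partial_t$ on $\{w\in H^1(\mathbb R_+;E_p):w(0)\in L\}$.

**Lemma 4.4.** *The operator $D_L$ is self-adjoint and injective, and*
$$
\|\operatorname{sgn}D_L-\operatorname{sgn}D_{\tilde L}\|=2|\pi_L-\pi_{\tilde L}|.
$$

*Proof.* The reflection $\rho_L=2\pi_L-1$ anticommutes with $J$. Extending $w$ by $w(-t)=\rho_Lw(t)$ therefore identifies $D_L$ with the restriction of $D_0$ on $\mathbb R$ to a reducing subspace. On $\mathbb R$, the operator $\operatorname{sgn}D_0$ is $J$ times the Hilbert transform. Thus $\operatorname{sgn}D_L$ has the kernel
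$$
\frac J\pi\Big(\frac1{t-t'}+\frac{\rho_L}{t+t'}\Big).
$$
By Hilbert's inequality with its sharp constant, the kernel $1/(\pi(t+t'))$ defines an operator of norm one on $L^2(\mathbb R_+)$. The norm of the difference is therefore $|\rho_L-\rho_{\tilde L}|$. ∎

**Proposition 4.5.** *The estimate (2.3) holds for self-adjoint local conditions, each positive for some symmetriser.*

*Proof.* Almost every $p\in\Sigma$ is a Lebesgue point, with respect to $\sigma$, of both $\pi_{\mathcal E}$ and $\pi_{\tilde{\mathcal E}}$, and has Lagrangian fibres $L=\mathcal E_p$ and $\tilde L=\tilde{\mathcal E}_p$. Fix such a point. Choose normal coordinates $(y,t)$ at $p$ with $\partial_t=-\nu(p)$, and a smooth unitary trivialisation of $E$.

By De Giorgi's theorem [Ma, Theorem 15.5], the dilations of $\Omega$ about $p$ converge in $L^1_{\rm loc}$ to $\{t>0\}$. Their perimeter measures converge weakly to surface measure on $\{t=0\}$.

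Fix $\eta\in C_c^\infty(\mathbb R^{n-1})$ with $\|\eta\|_2=1$. For $R\ge1$, small $r>0$ and $w\in L^2(\mathbb R;E_p)$, put
$$
(Iw)(y,t)=r^{-1/2}(rR)^{-(n-1)/2}\,\eta\Big(\frac y{rR}\Big)\,w\Big(\frac tr\Big)
$$
in the coordinate chart, and $Iw=0$ outside it. These operators are uniformly bounded into $L^2(\Omega;E)$. Write $u\approx v$ if $\lim_{R\to\infty}\limsup_{r\to0}\|u-v\|=0$. We record three facts.

(a) For every $w$, we have $\|Iw\|_{L^2(\Omega)}\to\|w\|_{L^2(\mathbb R_+)}$ as $r\to0$. For $w\in C_c^\infty(\mathbb R)$ this follows from the convergence of the dilated sets, and the general case follows by density.

(b) For $w\in C_c^\infty(\mathbb R)$, we have $rDIw\approx ID_0w$. The tangential derivatives contribute $O(1/R)$, and the variable coefficients contribute $o(1)$ as $r\to0$.

(c) If also $w(0)\in L$, then $r\|(1-\pi_{\mathcal B})Iw\|^2_{L^2(\Sigma)}\to0$ as $r\to0$. Indeed, by the convergence of the measures and the Lebesgue point property, the limit is $|(1-\pi_L)w(0)|^2$.

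Let $w$ be as in (c), and put $h=(D_0\mp i)w$. Apply (4.4), with $z=\pm i/r$, to $Iw-(rD_{\mathcal B}\mp i)^{-1}Ih$. By (b) and (c),
$$
(rD_{\mathcal B}\mp i)^{-1}Ih\approx Iw.
$$
The restrictions of these $w$ to $\mathbb R_+$ form a core for $D_L$. Extend elements of $L^2(\mathbb R_+)$ by zero. By (a) and density,
$$
g(rD_{\mathcal B})Ih\approx Ig(D_L)h\qquad\text{for all }h\in L^2(\mathbb R_+;E_p), \tag{4.8}
$$
when $g(x)=(x\mp i)^{-1}$. The functions satisfying (4.8) form a uniformly closed algebra. By the Stone–Weierstrass theorem, it contains $C_0(\mathbb R)$.

Now let $g\in C_c(\mathbb R\setminus\{0\})$. Then $F(x/r)g(x)\to\operatorname{sgn}(x)g(x)$ uniformly as $r\to0$. Using (4.8) twice, we find
$$
F(D_{\mathcal B})Ig(D_L)h\approx F(D_{\mathcal B})g(rD_{\mathcal B})Ih\approx I\operatorname{sgn}(D_L)g(D_L)h .
$$
The vectors $g(D_L)h$ are dense, since $D_L$ is injective. Hence $F(D_{\mathcal B})Ih\approx I\operatorname{sgn}(D_L)h$ for every $h$. The same holds for $\tilde{\mathcal B}$ and $\tilde L$.

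By (a) and Lemma 4.4,
$$
\|F(D_{\mathcal B})-F(D_{\tilde{\mathcal B}})\|\ge2|\pi_{\mathcal E_p}-\pi_{\tilde{\mathcal E}_p}|.
$$
Taking the essential supremum over $p$ completes the proof. ∎

*Proof of Theorem 2.1.* Self-adjointness follows from Proposition 4.2. The two estimates are Propositions 4.3 and 4.5. ∎

### 4.4. Quadratic estimates for boundary values

We now work under the hypotheses of Theorem 2.2. Put $\mu'=(\beta_0+\mu)/2$, let $\mathcal C=\partial S_{\mu',\varsigma}$, and write $R_{\mathcal B}(z)=(D_{\mathcal B}-z)^{-1}$. Implicit constants depend only on $\delta,\beta_0,\mu$.

**Lemma 4.6.** *The positive spectral subspace $\mathcal B_G$ of $GJ$ is a self-adjoint boundary condition, and is positive with constant $\delta$.*

*Proof.* The self-adjoint operator $GJ$ anticommutes with $J$. So $q(J\phi)=-q(\phi)$, and $q\le-\delta\|\cdot\|^2$ on $\mathcal B^\perp=J\mathcal B^\dagger$. For $\phi=\phi_0+\phi_1\in\mathcal B\oplus\mathcal B^\perp$,
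$$
\operatorname{Re}\langle GJ\phi,\phi_0-\phi_1\rangle=q(\phi_0)-q(\phi_1)\ge\delta\|\phi\|^2 .
$$
Thus $|GJ|\ge\delta$. The claim follows because $J$ interchanges the positive and negative spectral subspaces of $GJ$. ∎

**Proposition 4.7.** *For all $h\in L^2(\Omega;E)$,*
$$
\int_{\mathcal C}\|\tau R_{\mathcal B}(z)h\|^2\,|dz|\lesssim\|h\|^2 .
$$

*Proof.* First consider the self-adjoint operator $T=D_{\mathcal B_G}$. Put $a_j=2^j\varsigma$ for $j\ge0$. Split $h=\sum h_j$ into the spectral pieces on which $a_j\le|T|+\varsigma<2a_j$.

For $z\in\mathcal C$ and $t\in\mathbb R$, we have $|t-z|\gtrsim|t|+|z|+\varsigma$. Since $\kappa\le a_j$, the inequality (4.3) gives
$$
\|\tau(T-z)^{-1}h_j\|\lesssim\frac{a_j^{1/2}}{a_j+|z|}\|h_j\| .
$$
Moreover,
$$
\int_{\mathcal C}\frac{(a_ja_l)^{1/2}\,|dz|}{(a_j+|z|)(a_l+|z|)}\lesssim(1+|j-l|)\,2^{-|j-l|/2}.
$$
Schur's test proves the estimate for $\mathcal B_G$.

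For general $\mathcal B$, the section $u=R_{\mathcal B}(z)h-(T-z)^{-1}h$ solves $(D-z)u=0$. Its boundary value $\phi$ satisfies
$$
\|(1-\pi_{\mathcal B})\phi\|\le\|\tau(T-z)^{-1}h\|.
$$
By (4.4), $\|\tau R_{\mathcal B}(z)h\|\lesssim\|\tau(T-z)^{-1}h\|$, which completes the proof. ∎

*Proof of Theorem 2.2.* Apply (4.1) to $u=R_{\mathcal B}(z)h$ and $v=R_{\tilde{\mathcal B}^\dagger}(\bar z)g$. This gives
$$
\langle(R_{\tilde{\mathcal B}}(z)-R_{\mathcal B}(z))h,g\rangle=\langle J\tau u,\tau v\rangle. \tag{4.9}
$$
Since $\tau u\in\mathcal B$ and $\tau v\perp J\tilde{\mathcal B}$, the right-hand side has modulus at most $\operatorname{gap}(\mathcal B,\tilde{\mathcal B})\|\tau u\|\|\tau v\|$.

Suppose first that $f(z)=O(1/|z|)$ at infinity. Integrate (4.9) against $f$ along $\mathcal C$, and apply Proposition 4.7 to $\mathcal B$ and to $\tilde{\mathcal B}^\dagger$. We obtain
$$
\|f(D_{\mathcal B})-f(D_{\tilde{\mathcal B}})\|\lesssim\|f\|_\infty\operatorname{gap}(\mathcal B,\tilde{\mathcal B}).
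$$
Taking $\tilde{\mathcal B}=\mathcal B_G$ and using the spectral theorem gives $\|f(D_{\mathcal B})\|\lesssim\|f\|_\infty$.

For general $f$, put $f_j(z)=f(z)\,ij/(ij+z)$. For large $j$ these symbols decay, and they are bounded by a constant times $\|f\|_\infty$. The operators $f_j(D_{\mathcal B})$ are then uniformly bounded. They converge on $\mathcal D(D_{\mathcal B})$ by dominated convergence, and hence converge strongly. Both estimates pass to the limit.

For the last assertion, note that
$$
\operatorname{gap}(\mathcal B_K^\dagger,\mathcal B^\dagger)=\operatorname{gap}(\mathcal B_K,\mathcal B)\le\|K\|.
$$
For $\|K\|$ less than some $\varepsilon=\varepsilon(\delta,\beta_0,\mu)$, the condition $\mathcal B_K$ is therefore positive with constant $\delta/2$, and its number $\beta$ is at most $\mu'$. So $\|f_j(D_{\mathcal B_K})\|\lesssim\|f\|_\infty$ uniformly in $j$ and $K$.

Let $z$ lie on the corresponding contour. By Proposition 4.2, the map
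$$
(u,Du,\phi)\mapsto\big((D-z)u,\ (1-\pi_{\mathcal B})\phi-K\pi_{\mathcal B}\phi\big)
$$
is an isomorphism from $\mathcal W$ onto $L^2(\Omega;E)\oplus\mathcal B^\perp$. It is affine in $K$, so $R_{\mathcal B_K}(z)$ is holomorphic in $K$. Hence so are the operators $f_j(D_{\mathcal B_K})$, and so is their bounded strong limit. ∎

### 4.5. Bounded measurable coefficients

*Proof of Theorem 2.3.* Extend $A$ by $a_0$ outside $\Omega$, and let $T=AD$ on $\mathbb R^n$. We use two known results.

- The operator $T$ is injective and bisectorial of angle $\omega$. It has a bounded holomorphic functional calculus on larger double sectors, and it satisfies quadratic estimates [AKM, Theorem 3.1].
- The growth bound on $\sigma$ implies $\int|w|\,d\sigma\lesssim\|\nabla w\|_{L^1}$ for test functions $w$ [MZ].

Applying the second result to $w=|v|^2$ gives
$$
\|v|_\Sigma\|^2\lesssim\|Tv\|\|v\|,\qquad v\in H^1(\mathbb R^n;E). \tag{4.10}
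$$
In particular, the restrictions of such $v$ define elements of $\mathcal W$, with $\tau v=v|_\Sigma$.

Let $\mathcal C$ be the boundary of the double sector of half-angle $(\omega+\omega')/2$, and put $Q_t=tT(1+t^2T^2)^{-1}$. For $z\in\mathcal C$, the functional calculus and (4.10) give
$$
|z|^{1/2}\|\tau(T-z)^{-1}Q_t\|\lesssim\min\{(t|z|)^{1/2},(t|z|)^{-1/2}\}.
$$
Insert $h=2\int_0^\infty Q_t^2h\,dt/t$ and use Schur's test. This yields
$$
\int_{\mathcal C}\|\tau(T-z)^{-1}h\|^2\,|dz|\lesssim\int_0^\infty\|Q_th\|^2\,\frac{dt}t\lesssim\|h\|^2. \tag{4.11}
$$

Let $z$ lie on $\mathcal C$ or outside that double sector. Then $\operatorname{Im}\langle zA^{-1}u,u\rangle$ has a fixed sign, and its modulus is comparable to $|z|\|u\|^2$. Since $\beta=\kappa=0$, the proof of Proposition 4.2 applies with $D-zA^{-1}$ in place of $D-z$.

Thus $\mathcal R(z)=(D_{\mathcal B}-zA^{-1})^{-1}$ exists, with norm $O(1/|z|)$. Put
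$$
\mathcal R_0(z)=(D-zA^{-1})^{-1}=(T-z)^{-1}A
$$
on $\mathbb R^n$, and extend sections on $\Omega$ by zero. As in Proposition 4.7,
$$
\|\tau\mathcal R(z)h\|\lesssim\|\tau\mathcal R_0(z)h\|.
$$
So $\mathcal R$ and $\mathcal R_0$ both satisfy the estimate (4.11). So do their adjoints, which are the same operators for $A^*$ and $\bar z$.

By (4.1),
$$
\langle(\mathcal R_0(z)-\mathcal R(z))h,g\rangle=\langle J\tau\mathcal R(z)h,\ \tau\mathcal R_0(z)^*g\rangle .
$$
Also $(AD_{\mathcal B}-z)^{-1}=\mathcal R(z)A^{-1}$. Integration along $\mathcal C$ therefore gives
$$
\|f(AD_{\mathcal B})-1_\Omega f(T)1_\Omega\|\lesssim\|f\|_\infty
$$
for symbols decaying at $0$ and $\infty$. Hence $\|f(AD_{\mathcal B})\|\lesssim\|f\|_\infty$ for these symbols.

The operator $D_{\mathcal B}$ is injective. Indeed, $D_{\mathcal B}u=0$ implies $\tau u=0$ by (4.3). Then $D(1_\Omega u)=0$ on $\mathbb R^n$ by (4.1), and so $u=0$. The convergence lemma [ADM] now extends the bound to all bounded $f$.

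The same Green formula, applied to $\mathcal B$ and $\tilde{\mathcal B}$ as in (4.9), gives
$$
\|f(AD_{\mathcal B})-f(AD_{\tilde{\mathcal B}})\|\lesssim\|f\|_\infty\operatorname{gap}(\mathcal B,\tilde{\mathcal B}).
$$
Finally, the resolvents are holomorphic in $A$, and the bounds above are uniform on an $L^\infty$ ball of fixed radius around $A$. Cauchy's estimate gives the Lipschitz bound in $A$ on the ball of half that radius. Outside that smaller ball, it follows from the boundedness of the two calculi. ∎
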